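\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{On distortion-free tidal forces in $f(R)$ theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Robertson-Walker solutions of $f(R)$ gravity, tidal forces change the size of a light beam but not its shape, and null geodesic deviation reduces to one scalar equation. We ask which other solutions have this property, without assuming any symmetry or approximation. For every $f$ with $f'>0$ and every perfect fluid with $\mu+p>0$, we prove that the fluid is irrotational, and that the spacetime is locally spherically, plane or hyperbolically symmetric on an open dense part of the region where $f'$ varies. For dust we prove that the spacetime is Robertson-Walker unless $f$ obeys a universal algebraic differential equation, and hence for generic $f$. The same conclusion holds for every $f$ if the dust particles also feel isotropic tidal forces. Finally we show that exceptions exist, in contrast with General Relativity. We construct a theory with $f'>0$, $f''>0$ and a high-curvature limit of Hu-Sawicki type, together with an exact expanding and shearing dust solution in which no image is distorted.
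\end{abstract}
\maketitle

\section{Introduction}

The accelerated expansion of the Universe has motivated many extensions of General Relativity (GR). Among the simplest are the metric $f(R)$ theories \cite{rev}. One usually requires of them $a)$ a positive gravitational coupling, $f'>0$; $b)$ stability of the scalar mode, $f''>0$; and $c)$ a GR limit at high curvature. The Hu-Sawicki models \cite{HS} are the standard example.

The geodesic deviation equation (GDE) links the curvature predicted by such a theory to observable distances and image shapes. Ellis and van Elst analysed it in the Friedmann-Lema\^itre-Robertson-Walker (FLRW) models of GR \cite{EvE}. The extension to $f(R)$ gravity is due to Guarnizo {\it et al.} \cite{GCT} and to de la Cruz-Dombriz {\it et al.} \cite{source}, and a version for general modified theories appeared recently \cite{DH}. The main result of \cite{source} is that in FLRW the tidal force is proportional to the deviation vector, so that only the length of this vector changes. Its authors expected the direction to change in anisotropic geometries, and left that case open.

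For light rays, the absence of such a change amounts to the vanishing of the Weyl tensor. In GR the conformally flat perfect fluids were classified by Stephani \cite{Stephani}. In general they have no symmetry, while for dust they are FLRW \cite{ES}. That argument does not apply in $f(R)$ gravity, because the gradient of $R$ need not be parallel to the fluid velocity. The results that we know in this setting assume a shear-free, irrotational and geodesic flow \cite{Rippl}, a generalized Robertson-Walker metric \cite{CMM} or spherical symmetry \cite{CGMB}, or else are linear about FLRW \cite{Abebe,AA}. Conformally flat spacetimes with a general imperfect source have also been studied at linear order \cite{MGM}.

Here we treat the exact problem with none of these assumptions. We extend Stephani's theorem to all $f(R)$ theories, and find that a varying $f'$ forces a three-dimensional isometry group (Result 1). For dust we prove the converse of the result of \cite{source}: from light rays alone when $f$ is generic (Result 2), and from light rays and matter geodesics for every $f$ (Result 3). We then show that genericity cannot be replaced by conditions $a)$--$c)$ (Result 4).

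Section \ref{S2} collects the field equations, and Section \ref{S3} recalls the null GDE and the area distance in a general spacetime. Perfect fluids are treated in Section \ref{S4}. In Section \ref{S5} the dust equations are reduced to a finite-dimensional dynamical system, whose consequences are drawn in Section \ref{S6}. We conclude in Section \ref{S7}.

\section{The field equations for $f(R)$ gravity}\label{S2}
\subsection{Conventions}

We set $c=8\pi G=1$, use the signature $(-,+,+,+)$ and identify vectors with one-forms through the metric. All fields are smooth and all geometric conclusions are local. We assume $F\equiv f'(R)>0$ and write $s=\ln F$. The field equations with a perfect fluid are
\begin{equation}
FR_{ab}-\tfrac12 fg_{ab}-\nabla_a\nabla_bF+g_{ab}\Box F=(\mu+p)u_au_b+pg_{ab},\qquad \mu+p>0 .
\label{fe}
\end{equation}
No equation of state is assumed until Section \ref{S5}. Where $\dd s\neq0$ we have $f''\neq0$ and $\dd R\neq0$, so $R$ is locally a function of $s$ with $R_s\neq0$.

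With $S_{ab}=R_{ab}-\frac16Rg_{ab}$ and the Weyl tensor $\mathcal C$, the curvature operator is
\begin{equation}
R(X,Y)Z=\mathcal C(X,Y)Z+\tfrac12\left[S(Y,Z)X-S(X,Z)Y+g(Y,Z)SX-g(X,Z)SY\right].
\label{riem}
\end{equation}
If $\mathcal C=0$, the Bianchi identity becomes the Codazzi equation $\nabla_aS_{bc}=\nabla_bS_{ac}$.

\subsection{The Einstein frame}

The metric $\tilde g=Fg$ \cite{Maeda} has
$\tilde S=S-F^{-1}\nabla\nabla F+\frac32\dd s\otimes\dd s-\frac14|\dd s|_g^2\,g$.
The trace-free part of (\ref{fe}) is therefore
\begin{equation}
\tilde S=W\tilde u\otimes\tilde u+\tfrac32\,\dd s\otimes\dd s+b\,\tilde g,\qquad W=(\mu+p)/F^2>0,
\label{St}
\end{equation}
where $\tilde u$ is the $\tilde g$-unit fluid velocity and $b$ is a scalar. The transformation of the Ricci scalar gives
\begin{equation}
\frac{R}{3F}={\rm tr}\,\tilde S+\tilde\Box s-\tfrac12|\dd s|^2=\tilde\Box s+|\dd s|^2-W+4b ,
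\label{KG}
\end{equation}
with traces and norms taken with $\tilde g$. The scalar $R$ always refers to $g$.

\section{Null geodesic deviation and area distance}\label{S3}

Consider a null geodesic with tangent $V$, affine parameter $\lambda$ and energy $E=-g(u,V)$. By (\ref{fe}) and (\ref{riem}), the components $\eta^I$ ($I=1,2$) of a deviation vector in a parallel screen basis obey
\begin{equation}
\frac{\dd^2\eta^I}{\dd\lambda^2}=-\frac1{2F}\left[(\mu+p)E^2+\frac{\dd^2F}{\dd\lambda^2}\right]\eta^I-\left[\mathcal C(\eta,V)V\right]^I .
\label{gde}
\end{equation}
We call a spacetime {\it distortion-free} if the right-hand side is parallel to $\eta^I$ for every null $V$ and every $\eta$. The last term is a symmetric trace-free matrix acting on $\eta$, and it vanishes only if $V$ is a principal null direction. A non-zero Weyl tensor has at most four of these. Distortion-free is thus equivalent to $\mathcal C=0$, as is well known \cite{ES,Perlick}.

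In that case (\ref{gde}) is a scalar equation, and conformal invariance solves it \cite{Perlick}. Write $g=\Phi^2\langle\cdot,\cdot\rangle$, where $\langle\cdot,\cdot\rangle$ is the Minkowski metric, and let $\Delta X$ be the Minkowski separation between a source $\mathsf S$ and an observer $\mathsf O$. Rays are straight lines, angles are unchanged and lengths at the source are multiplied by $\Phi_{\mathsf S}$. The area distance and redshift are then
\begin{equation}
r_0=\Phi_{\mathsf S}\Phi_{\mathsf O}\left|\langle u_{\mathsf O},\Delta X\rangle\right|,\qquad
1+z=\frac{\langle u_{\mathsf S},\Delta X\rangle}{\langle u_{\mathsf O},\Delta X\rangle}.
\label{dist}
\end{equation}
Our task is to find the solutions of (\ref{fe}) to which these formulae apply.

\section{Distortion-free perfect fluids in $f(R)$ gravity}\label{S4}

From now on $\mathcal C=0$. In this section derivatives, curvature tensors and index operations refer to $\tilde g$, so $\tilde S$ satisfies the Codazzi equation. We call the open set where $\dd s\wedge u\neq0$ the {\it tilted region}.

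\subsection{The tilted region}

Put $\psi=\dd s$, $\theta=(2W/3)^{1/2}\tilde u$ and $\beta=2b/3$, so that $\tilde S=\frac32(\theta\otimes\theta+\psi\otimes\psi+\beta\tilde g)$. The vectors $\theta,\psi$ span a timelike plane $\cD$, whose orthogonal complement $\cN$ is spacelike. Let $Z_1,Z_2$ be the basis of $\cD$ dual to $\theta,\psi$, and let $\xi,\zeta$ denote sections of $\cN$. The Codazzi equation reads
\begin{equation}
\dd\theta(X,Y)\theta+\theta(Y)\nabla_X\theta-\theta(X)\nabla_Y\theta+\psi(Y)\nabla_X\psi-\psi(X)\nabla_Y\psi=Y(\beta)X-X(\beta)Y .
\label{cod}
\end{equation}
For $(X,Y)=(\xi,\zeta)$ it gives $\dd\theta(\xi,\zeta)=0$ and $\xi(\beta)=0$, so $\dd\beta=\beta_1\theta+\beta_2\psi$. For $(\xi,Z_1)$ and $(\xi,Z_2)$ it gives
\begin{equation}
\nabla_\xi\theta=\beta_1\xi-\alpha(\xi)\theta,\qquad \nabla_\xi\psi=\beta_2\xi-\gamma(\xi)\theta,
\label{leaf}
\end{equation}
where $\alpha(\xi)=\dd\theta(\xi,Z_1)$ and $\gamma(\xi)=\dd\theta(\xi,Z_2)$. Hence
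\begin{equation}
(\nabla_\xi\zeta)_{\cD}=-\tilde g(\xi,\zeta)(\beta_1Z_1+\beta_2Z_2).
\label{umb}
\end{equation}
So $\cN$ is integrable with umbilic leaves, as is familiar for a multiple eigenvalue of a Codazzi tensor \cite{Besse}. We now show that $\gamma$ and $\alpha$ vanish.

Let $\cH=\nabla\psi$ be the Hessian of $s$. By the Ricci identity and (\ref{riem}), the difference $(\nabla_\xi\cH)(Z_2,\zeta)-(\nabla_{Z_2}\cH)(\xi,\zeta)$ is a multiple of $\tilde g(\xi,\zeta)$. From (\ref{leaf}) we have $\cH(Z_2,\zeta)=0$, $\theta(\nabla_\xi Z_2)=0$ and $\theta(\nabla_{Z_2}\xi)=\gamma(\xi)$. Consequently
\begin{align*}
(\nabla_\xi\cH)(Z_2,\zeta)&=(\beta_2\tilde g-\cH)\left(Z_2,(\nabla_\xi\zeta)_{\cD}\right),\\
(\nabla_{Z_2}\cH)(\xi,\zeta)&=Z_2(\beta_2)\,\tilde g(\xi,\zeta)+2\gamma(\xi)\gamma(\zeta).
\end{align*}
By (\ref{umb}) the first line is a multiple of $\tilde g(\xi,\zeta)$. Thus $\gamma\otimes\gamma$ is proportional to the metric of $\cN$, which has rank two, and so $\gamma=0$. It follows that $\dd\theta$ vanishes on $\ker\theta$: the fluid is irrotational.

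The identity $\dd(\dd\beta)=0$ now gives $\xi(\beta_2)=0$ and $\xi(\beta_1)=-\alpha(\xi)\beta_1$. We can also write
\[
\cH=\beta_2\tilde g+c_1\theta\otimes\theta+c_2(\theta\otimes\psi+\psi\otimes\theta)+c_3\psi\otimes\psi ,
\]
and for $X\in\cD$ we have
\begin{equation}
(\nabla_X\theta)(\xi)=-2\alpha(\xi)\theta(X),\qquad (\nabla_X\psi)(\xi)=0 .
\label{base}
\end{equation}
For $X,Y\in\cD$ the curvature term in the Ricci identity vanishes, so $(\nabla_\xi\cH)(X,Y)=(\nabla_X\cH)(\xi,Y)$. The four components of this equation are
\[
\xi(c_1)=0,\qquad \xi(c_2)=-\alpha(\xi)c_2,\qquad \xi(c_2)=\alpha(\xi)c_2,\qquad \xi(c_3)=0 .
\]

Suppose that $\alpha\neq0$ on an open set. There $c_2=0$, and (\ref{KG}) becomes
\[
\frac R{3F}=\left(c_1+\tfrac32\right)|\theta|^2+(c_3+1)|\psi|^2+4\beta_2+6\beta .
\]
Every quantity here is constant on the leaves except $|\theta|^2$, for which $\xi(|\theta|^2)=-2\alpha(\xi)|\theta|^2$. Therefore $c_1=-3/2$, which means that $\cH=-\tilde S+c\,\psi\otimes\psi+\varpi\tilde g$ for some functions $c$ and $\varpi$. Inserting this in the Ricci identity, and using (\ref{riem}) and the Codazzi equation, we find
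\[
\tfrac32\left(c+\tfrac12\right)(\theta\wedge\psi)(X,Y)\,\theta-(\dd c\wedge\psi)(X,Y)\,\psi=\iota(X)Y-\iota(Y)X,
\]
where $\iota=\dd\varpi-c\varpi\psi+\frac12\tilde S\psi+(c+\frac12)b\psi$. The left-hand side has no component in $\cN$, which forces $\iota=0$. The component along $\theta$ then gives $c=-1/2$. Thus
\[
\dd\varpi=-\tfrac12\varpi\psi-\tfrac12\tilde S\psi,\qquad
\dd|\psi|^2=2\cH\psi=-2\tilde S\psi+(2\varpi-|\psi|^2)\psi .
\]
The first form of (\ref{KG}) reads $R/3F=4\varpi-|\psi|^2$, so these relations imply $\dd(R/F)=-(R/F)\,\dd s$. This says that $\dd R=0$, which is impossible in the tilted region. Hence $\alpha=0$.

By (\ref{base}), $\cD$ is now integrable and totally geodesic. By (\ref{leaf}) and (\ref{umb}), the leaves of $\cN$ are umbilic with parallel mean curvature vector. Two complementary orthogonal foliations with these properties make the metric locally a warped product \cite{warp}, $\tilde g=\tilde g_{(2)}+\tilde Y^2\dd\ell^2$, with $\tilde Y$ a function on the two-dimensional base. By (\ref{riem}) the plane $\cN$ has sectional curvature $b$, which is constant on each leaf, so $\dd\ell^2$ has constant curvature. Since $s$ is constant on the leaves, the three Killing vectors of $\dd\ell^2$ preserve $g$. By (\ref{fe}) they also preserve the fluid.

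\subsection{The aligned region}

Consider next an open set on which $\dd s=-\chi\tilde u$. Then $\tilde S=\Pi\,\tilde u\otimes\tilde u+b\tilde g$ with $\Pi=W+\frac32\chi^2>0$, so $\tilde g$ is one of Stephani's metrics. We use their standard properties \cite{Stephani,ES}, which follow from the Codazzi equation as above. The flow is irrotational and shear-free. Its expansion $3H$ and the scalar $b$ have no spatial gradient. Its acceleration is $-D\ln\Pi$, where $D$ is the spatial derivative.

Where $\chi\neq0$ we take $s$ as time, with comoving spatial coordinates and lapse $N=1/\chi$:
\[
\tilde g=-N^2\dd s^2+h_{ij}\dd x^i\dd x^j,\qquad \partial_sh_{ij}=2H(s)Nh_{ij}.
\]
The acceleration is also $D\ln|N|$, so $\Pi=J(s)\chi$ for some function $J$. Equation (\ref{KG}) becomes
\begin{equation}
N_s=\wp(s,N)\equiv-\tfrac12N+(3H+J)N^2-\left(4b-\frac R{3F}\right)N^3 .
\label{lapse}
\end{equation}
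By (\ref{riem}) the tidal tensor of $\tilde u$ is isotropic, so the shear propagation equation gives $D_iD_jN\propto h_{ij}$. We differentiate this in $s$. Up to multiples of $h_{ij}$, the variation of the connection contributes $-2HD_iND_jN$, and we obtain
\[
(\wp_{NN}-2H)\,D_iND_jN\propto h_{ij}.
\]

If $DN=0$ on an open set, the metric is conformal, by a function of time, to a product $-\dd t^2+h^{(0)}$. Such a product is conformally flat only if $h^{(0)}$ has constant curvature, so $g$ is FLRW.

Where $DN\neq0$ we must have $\wp_{NN}=2H$ over a range of $N$ at fixed $s$. This gives $J=-2H$ and $R=12Fb$, and (\ref{lapse}) reduces to $\chi_s=\chi/2-H$. Choose the time orientation so that $\chi<0$, and put $t=2F^{-1/2}$ and $\Omega=-\chi F^{-1/2}$. Then $\Omega_t=-H$ and $\partial_s(\Omega^2h_{ij})=0$, whence
\begin{equation}
g=\frac{t^2}{4\Omega^2}\left(-\dd t^2+h^{(0)}\right),\qquad \Omega=P(t)+L(x^i),
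\label{fam}
\end{equation}
with $h^{(0)}$ of constant curvature $k_0$. The form of $\tilde S$ requires the $h^{(0)}$-Hessian of $L$ to be pure trace. It then equals $(c_0-k_0L)h^{(0)}$, and $|DL|^2+k_0L^2-2c_0L=d_0$, where $c_0$ and $d_0$ are constants. The conformal transformation formula gives $\Pi=2\Omega(P_{tt}+k_0P+c_0)$ and $b=P_t^2+k_0P^2+2c_0P-d_0$. Our two conditions become
\begin{equation}
P_{tt}+\frac2tP_t+k_0P+c_0=0,\qquad R=\frac{48}{t^2}\left(P_t^2+k_0P^2+2c_0P-d_0\right),\qquad f'(R)=\frac4{t^2}.
\label{famf}
\end{equation}
These equations restrict $f$ to a finite-parameter family. The level surfaces of $L$ are parallel and umbilic, so $h^{(0)}=\dd r^2+L_r^2\,\dd\ell^2$ with $L=L(r)$. There are again three Killing vectors.

Finally, on an open set where $F$ is constant, so is $RF-f$, and (\ref{fe}) is Einstein's equation with a cosmological constant. The open sets considered so far have dense union, and the vorticity is continuous. We have proved the following.

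\medskip\noindent{\bf Result 1.} {\it In every $f(R)$ theory with $f'>0$, a distortion-free perfect fluid with $\mu+p>0$ is irrotational. Each point of an open dense set has a neighbourhood in which the solution is of one of four types:
\begin{enumerate}
\item a conformally flat solution of GR, with $f'$ constant;
\item FLRW;
\item a member of the family (\ref{fam})--(\ref{famf});
\item a tilted solution with spherical, plane or hyperbolic symmetry.
\end{enumerate}
The last three types all have a three-dimensional local isometry group with spacelike two-dimensional orbits.}
\medskip

The fourth type occurs for every $f$ with $f''\neq0$. Take $\tilde g=\Omega(\vartheta)^{-2}(-\dd t^2+\dd\vartheta^2+\sin^2\!\vartheta\,\dd\ell^2)$, with $\dd\ell^2$ the unit sphere, and $s=s(\vartheta)$. Then (\ref{St}) reduces to $\Omega_{\vartheta\vartheta}=\Omega_\vartheta\cot\vartheta+\frac34\Omega s_\vartheta^2$ with $W=2\Omega(\Omega+\Omega_\vartheta\cot\vartheta)$. Together with (\ref{KG}) this is a regular system of ordinary differential equations for $0<\vartheta<\pi$. Initial data with $\Omega_\vartheta=0$ and $s_\vartheta\neq0$ give local tilted solutions with $W>0$.

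\section{Dynamical system for dust}\label{S5}

We now take $p=0$ and $\mu>0$. The flow is geodesic and irrotational, so $u_a=-\nabla_a\tau$. If the tilted region is empty, then $F=F(\tau)$, and $u$ is shear-free with an expansion depending only on $\tau$. The metric is conformal to a product by a function of $\tau$, and hence is FLRW. It remains to study the tilted region. From here on we work with the physical metric $g$.

\subsection{Reduced equations}

In the tilted region $\tau$ and $s$ are coordinates on the base, and Result 1 gives
\begin{equation}
g=-\dd\tau^2+y^{-2}(\dd s-x\,\dd\tau)^2+Y^2\dd\ell^2,\qquad y\neq0 .
\label{metric}
\end{equation}
A dot denotes the derivative along $u=\partial_\tau+x\partial_s$, and a hat the derivative along $e_1=y\partial_s$. Let $k=\dot Y/Y$ and $a=\hat Y/Y$, and let $\kappa\propto Y^{-2}$ be the Gaussian curvature of the orbits. The shear $\sigma$ is defined by $[u,e_1]=-(k+\sigma)e_1$, that is, $k+\sigma=x_s-\dot y/y$. Introduce
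\[
\delta=\kappa+k^2-a^2,\qquad B=\delta-\dot k-k^2,\qquad q=\dot a+ak=\hat k-\sigma a,\qquad C=\sigma k-\kappa-\hat a .
\]
The Weyl tensor of (\ref{metric}) vanishes if and only if
\begin{equation}
\dot\sigma+(2k+\sigma)\sigma=C .
\label{weyl}
\end{equation}
In that case $S=\delta\,g$ on the orbits, and
\[
S(u,u)=2B-\delta,\qquad S(u,e_1)=-2q,\qquad S(e_1,e_1)=\delta+2C,\qquad R=12\delta-6B+6C .
\]

This gives the tidal force along any geodesic. With $\epsilon=g(V,V)$, $E_1=g(V,e_1)$ and $\eta$ orthogonal to $u$, $e_1$ and $V$, Eq.~(\ref{riem}) yields
\begin{equation}
R(\eta,V)V=\left(BE^2-2qEE_1+CE_1^2+\epsilon\,\delta\right)\eta .
\label{tidal}
\end{equation}
For null $V$ the same coefficient applies to all screen vectors. The FLRW formula of \cite{source} has this form with $q=C=0$, $2B=\mu_{total}+p_{total}$ and $3\delta=\mu_{total}$. The new terms are a dipole and a quadrupole in the focusing. The scalar $C$ is also the difference between the relative accelerations of dust particles, per unit separation, along and across $e_1$.

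With $m=\mu/F$, the trace-free part of (\ref{fe}) is
\begin{equation}
\dot x=2B-m-ay+kx-x^2,\qquad \dot y=-2q-xy,\qquad \hat y=2C+ay+\sigma x-y^2 .
\label{tf}
\end{equation}
We define
\begin{equation}
K=k+\frac x2,\quad A=a+\frac y2,\quad v=\frac xy,\quad \Sigma=\frac\sigma y,\quad w=a+\Sigma x,\quad n=\frac{m_s}m .
\end{equation}
Eliminating $B$, $q$ and $C$ turns (\ref{tf}), (\ref{weyl}) and the conservation law $\dot\mu=-(3k+\sigma)\mu$ into the equivalent system
\begin{subequations}\label{sys}
\begin{align}
K_\tau&=-wA+\kappa-\tfrac12m, & K_s&=\Sigma A+\tfrac12K-\tfrac34x,\label{sK}\\
A_\tau&=-wK+\kappa v, & A_s&=\Sigma K-\kappa/y+\tfrac12A-\tfrac34y,\label{sA}\\
\Sigma_\tau&=-w_s-\kappa/y, & m_\tau/m&=-3K+\tfrac12x-\Sigma y-xn .\label{sW}
\end{align}
\end{subequations}
The definitions also imply
\begin{equation}
\kappa_\tau=-2\kappa(K-Av),\qquad \kappa_s=-2a\kappa/y,\qquad y^2v_s=y_\tau+(k+\sigma)y .
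\label{ids}
\end{equation}
Equating the mixed derivatives of $K$ and of $A$, and using the equation for $\Sigma_\tau$, we obtain
\begin{equation}
x_\tau=-wy+\tfrac13m(2n-1),\qquad y_\tau=-wx-\tfrac23\Sigma m .
\label{xy}
\end{equation}
None of these equations contains $f$. The Lagrangian enters only through the remaining part of (\ref{fe}), which reads
\begin{equation}
\cU(s)\equiv\frac16\left(R-\frac f{f'}\right)=\kappa+K^2-A^2-\frac m3-\frac{x^2-y^2}4 .
\label{U}
\end{equation}

Conversely, take a metric (\ref{metric}) and a function $m>0$ satisfying (\ref{sys}). Set $F=e^s$ and define $\cU$ by the last expression in (\ref{U}). Then
\[
FG_{ab}-\nabla_a\nabla_bF+g_{ab}\Box F+3F\cU g_{ab}=\mu u_au_b .
\]
The dust is conserved, so the divergence of this equation gives $6\,\dd(F\cU)=R\,\dd F$. Hence $\cU$ depends only on $s$. Wherever $R_s\neq0$, we have a solution of the theory
\begin{equation}
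R=6(\cU+\cU_s),\qquad f=F(R-6\cU),
\label{leg}
\end{equation}
for which $\dd f=F\,\dd R$ as required.

\subsection{Closure of the system}\label{closure}

Although $f$ is an arbitrary function, the system (\ref{sys}) leaves no function free. To see this we only need to follow the highest derivatives. Let $\cR_0$ be the ring of polynomials with rational coefficients in the eight variables
\begin{equation}
x,\ y,\ K,\ A,\ \kappa,\ m,\ n,\ \Sigma
\label{eight}
\end{equation}
and in $1/y$ and $1/m$. We write $\simeq$ for equality up to an element of $\cR_0$. Every such element below is independent of $f$ and of the solution.

By (\ref{sys})--(\ref{xy}), the $\tau$-derivatives of $x,y,K,A,\kappa,m$ and the $s$-derivatives of $K,A,\kappa,m,v$ lie in $\cR_0$. Therefore
\[
x_s\simeq vy_s,\qquad -\Sigma_\tau\simeq w_s\simeq x\Sigma_s+\left(\Sigma v-\tfrac12\right)y_s .
\]
The derivatives of $v$ are
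\begin{equation}
v_\tau=-w(1-v^2)+\frac m{3y}(2n-1+2\Sigma v),\qquad
v_s=\frac{K-Av}y+\Sigma\left(1-v^2-\frac{2m}{3y^2}\right).
\label{v}
\end{equation}
In $v_{\tau s}=v_{s\tau}$ the terms $(1-v^2)w_s$ cancel, leaving $w_s\simeq yn_s+x\Sigma_s-(n-\frac12+\Sigma v)y_s$. Thus
\begin{equation}
yn_s\simeq(n-1+2\Sigma v)\,y_s .
\label{ns}
\end{equation}
Next, $n_\tau=\partial_s(m_\tau/m)$ and (\ref{sW}) give
\begin{equation}
y\Sigma_s\simeq\Gamma y_s-n_\tau,\qquad \Sigma_\tau\simeq vn_\tau+\tfrac12\Delta\,y_s,
\label{Sig}
\end{equation}
where
\[
\Gamma=\tfrac32v-\Sigma-2vn-2\Sigma v^2,\qquad \Delta=1-2\Sigma v-2v\Gamma=1-3v^2+4v^2(n+\Sigma v).
\]

All first derivatives of (\ref{eight}) thus lie in $\cR_1=\cR_0[y_s,n_\tau]$. So do $y_{s\tau}=\partial_sy_\tau$ and, by (\ref{ns}), $n_{\tau s}=\partial_\tau n_s$. Equating the mixed derivatives of $\Sigma$ in (\ref{Sig}) shows that
\[
n_{\tau\tau}+\tfrac12y\Delta\,y_{ss}\in\cR_1 .
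\]
Both derivatives therefore map $\cR_1$ into $\cR_2=\cR_1[y_{ss}]$. We differentiate the last relation in $s$. Since $n_{\tau\tau s}=\partial_\tau n_{\tau s}\in\cR_2$, we obtain
\begin{equation}
\Delta\,y_{sss}\in\cR_2 .
\label{top}
\end{equation}
Also $y_{ss\tau}=\partial_sy_{s\tau}\in\cR_2$. Every non-empty open subset of the tilted region contains an open set on which one of the following cases holds.

{\it (i) $\Delta\neq0$.} By (\ref{top}), both derivatives of each of the eleven variables (\ref{eight}), $y_s$, $n_\tau$, $y_{ss}$ are rational functions of these variables.

{\it (ii) $\Delta=0$ and $v^2\neq1$.} Here $v\neq0$ and $n+\Sigma v=\frac34-\frac1{4v^2}$. We now also allow the denominators $v$ and $1\pm v^2$ in $\simeq$. The $\tau$-derivative of this relation and (\ref{Sig}) give $(1+v^2)n_\tau\simeq0$. Its $s$-derivative then gives
\[
0\simeq yn_s+x\Sigma_s\simeq(n-1+2\Sigma v+v\Gamma)\,y_s=\frac{v^2-1}{4v^2}\,y_s .
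\]
So $n_\tau$ and $y_s$ are rational in (\ref{eight}), and the system closes on eight variables.

{\it (iii) $v^2=1$.} Orient $e_1$ so that $x=y$, and let $M=K-A$. Equations (\ref{v}) give $\Sigma=3My/2m$ and $n=\frac12-\Sigma$. It follows that
\[
m_\tau=-3Km,\qquad M_\tau=wM-\tfrac12m,\qquad y_\tau=-(w+M)y,
\]
and hence $\Sigma_\tau=-\frac34y+(3K-M)\Sigma$. On the other hand, $\Sigma_\tau=-n_\tau=3K_s$. Comparison with (\ref{sK}) yields $K=y(1+2M^2/m)$. Since $m>0$, this determines $y$, and the system closes on $K,A,\kappa,m$.

In each case the solution obeys a fixed autonomous rational system in at most eleven variables, with denominators that do not vanish on it. By (\ref{U}) and (\ref{leg}), the values of these variables and of $s$ at one point determine locally both the spacetime and the Lagrangian.

\section{Results for dust in $f(R)$ theories}\label{S6}
\subsection{Generic theories}

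By (\ref{U}) and Section \ref{closure}, the twelve functions $\cU,\partial_s\cU,\dots,\partial_s^{11}\cU$ are fixed rational functions of at most eleven variables. They are therefore algebraically dependent over $\mathbb Q$. Multiplying the relations of cases (i)--(iii) gives one non-zero polynomial relation that holds in all three.

We rewrite it in terms of $f$, using $\partial_s=(f'/f'')\,\dd/\dd R$. We have
\[
6\cU=R-\frac f{f'},\qquad 6\cU_s=\frac f{f'},\qquad 6\cU_{ss}=\frac{f'}{f''}-\frac f{f'} .
\]
For $i\geq3$, $\partial_s^i\cU$ is rational in $f,\dots,f^{(i)}$ and affine in $f^{(i)}$ with a non-zero coefficient. As functions of independent variables $R,f,\dots,f^{(11)}$, these twelve expressions are thus algebraically independent. After clearing denominators we obtain a {\it non-zero} polynomial $\mathcal Q$, the same for all theories, such that any tilted solution forces
\begin{equation}
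\mathcal Q[f]\equiv\mathcal Q\left(R,f,f',\dots,f^{(11)}\right)=0
\label{ode}
\end{equation}
on an interval of $R$.

Let $f_0$ be analytic on an interval, and let $f=f_0+\sum_{i=0}^{11}\varepsilon_iR^i$. Choose $R_0$ in the interval such that $\mathcal Q(R_0,\cdot)$ is not the zero polynomial. If (\ref{ode}) holds on a subinterval, it holds at $R_0$ by analyticity. This is a non-trivial polynomial condition on the $\varepsilon_i$, because they parametrize $f(R_0),\dots,f^{(11)}(R_0)$ affinely and bijectively. On a compact interval, the smooth $f$ for which $\mathcal Q[f]$ has no zero of infinite order form a $C^\infty$-open set. It is dense, by the argument just given with $f_0$ a polynomial.

\medskip\noindent{\bf Result 2.} {\it Every distortion-free dust solution is locally FLRW, unless $f$ satisfies the universal equation (\ref{ode}) on an interval. In particular, the conclusion holds for an open dense set of smooth Lagrangians with $f'>0$ on any compact range of $R$. It also holds for $f_0+\sum_{i\le11}\varepsilon_iR^i$, with any analytic $f_0$, for all $\varepsilon$ outside a proper algebraic set.}

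\subsection{Arbitrary theories}

Suppose now that the tidal force between dust particles is also isotropic, so that $C=0$. We show that the tilted region is empty for every $f$. Comparing (\ref{tf}) with (\ref{xy}) gives
\begin{equation}
\sigma m=3qy,\qquad m(n+1)=3(B+qv),
\label{alg}
\end{equation}
and the Codazzi equation for $S$ gives
\begin{equation}
\hat\delta=2kq,\qquad \hat q=aq-\sigma B,\qquad \dot q=\tfrac16R_sy-(5k+2\sigma)q .
\label{codJ}
\end{equation}
By (\ref{weyl}) and mass conservation, $(\sigma m)^{\textstyle\cdot}=-(5k+2\sigma+x)\sigma m$. The dot derivative of $\sigma m=3qy$ then reduces to $R_sy^2=12q^2$. Thus $q=Q(s)y$ with $12Q^2=R_s\neq0$, and $\Sigma=3Qy/m\neq0$.

Put $j(s)=Q_s/Q-1$ and $\omega=w/y$. From (\ref{tf}) and $\hat k=q+\sigma a$ we have
\[
y_s=(\omega-1)y,\qquad x_s=k+\sigma-x-2Q,\qquad k_s=Q+\omega\sigma-\Sigma^2x .
\]
With (\ref{alg}), the last two equations in (\ref{codJ}) become
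\begin{equation}
n=-j-1,\qquad jx+2\sigma+5k=4Q .
\label{lin1}
\end{equation}
Hence $\sigma_s=2(j+\omega)\sigma$ and $B=-\frac13jm-Qx$. We also have $B=2\delta-R/6$, so $B_s=4kQ-2Q^2$. Equating the two expressions for $B_s$ and using (\ref{lin1}), we find
\begin{equation}
\Sigma^2=j_s-j-j^2 .
\label{Sj}
\end{equation}
So $\Sigma$ depends only on $s$. Since $y=\Sigma m/3Q$, the same is true of $\omega$, and $\sigma_\tau/\sigma=y_\tau/y=m_\tau/m$. By (\ref{xy}) and (\ref{sW}) this reads
\begin{equation}
\sigma_\tau/\sigma=-\omega x-2Q=jx-3k-\sigma .
\label{lin2}
\end{equation}
Equations (\ref{lin1}) and (\ref{lin2}) are solved by
\begin{equation}
\sigma=2Q-(8j+5\omega)x,\qquad k=(3j+2\omega)x .
\label{sol}
\end{equation}
The $s$-derivative of the second equation in (\ref{lin1}), and the condition $\partial_s(jx-3k-\sigma)=n_\tau=0$, give
\begin{subequations}\label{AB}
\begin{align}
(j^2-4\Sigma^2)x+jk+(5j+9\omega)\sigma&=(6j-1)Q,\\
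(j^2+4\Sigma^2)x+jk-(j+5\omega)\sigma&=(2j+3)Q .\label{ABb}
\end{align}
\end{subequations}
After substituting (\ref{sol}), these are affine in $x$ with coefficients depending only on $s$.

If $x_\tau\neq0$ at some point, all the coefficients vanish at that value of $s$. The constant terms give $4j+18\omega=-1$ and $4j+10\omega=-3$, so $\omega=1/4$ and $j=-11/8$. The difference of the linear terms gives
\[
8\Sigma^2=-(6j+14\omega)(8j+5\omega)=-\frac{741}{16},
\]
which is impossible.

If $x_\tau$ vanishes identically, so does $\sigma_\tau$. Then (\ref{lin2}) gives $\omega x=-2Q$, and (\ref{xy}) gives $\omega\sigma=-(2j+3)Q$. Therefore $x\neq0$ and
\[
\sigma=\left(j+\tfrac32\right)x,\qquad k=-\tfrac12x,\qquad Q=\tfrac18(6j+1)x .
\]
The sum of Eqs.~(\ref{AB}) becomes $24j^2+30j+7=0$, so $j_s=0$. Equation (\ref{ABb}) becomes $4\Sigma^2=-6j^2-8j-\frac32$, which with (\ref{Sj}) gives $j=-1/2$ or $j=-3/2$. Neither is a root of the first quadratic. The tilted region is therefore empty.

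We can also exclude spatially homogeneous tilted solutions, without assuming $C=0$. Their surfaces of homogeneity would be the level surfaces of $s$, so $v^2>1$ and the invariants (\ref{eight}) would depend only on $s$. From (\ref{sys}) and (\ref{ids}),
\[
\partial_\tau(\kappa+K^2-A^2)=-mK,
\]
so $K=0$. Then (\ref{sA}) gives $\kappa=0$, and (\ref{sK}) gives $m=-2wA$ and $\Sigma A=3x/4$. Thus
\begin{equation}
0<m=Ay-2A^2-\tfrac32x^2\leq\tfrac18y^2\left(1-12v^2\right),
\label{ineq}
\end{equation}
which contradicts $v^2>1$.

\medskip\noindent{\bf Result 3.} {\it In every $f(R)$ theory with $f'>0$, a dust solution is locally FLRW if and only if the tidal force is parallel to the deviation vector for all light rays (on the screen) and for the dust worldlines. A distortion-free dust solution is also locally FLRW if it is spatially homogeneous.}

\subsection{An exceptional theory}

Inequality (\ref{ineq}) leaves room for stationary solutions with $v^2<1/12$, and we now give one. The unit of length is arbitrary. For a parameter $0<t<1$, set
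\begin{equation}
x=\tfrac23(1+t)(3+t),\qquad v=\frac t{(1+t)^2},\qquad
s=-\int_t^1\frac{2(1-t')\,\dd t'}{t'(1+t')(2+4t'+t'^2)} .
\label{ex1}
\end{equation}
Take the metric (\ref{metric}) with flat $\dd\ell^2$ and
\begin{equation}
y=\frac xv,\qquad Y=\exp\left(-\tau-\frac s2+\int\frac{\dd s}x\right),\qquad \mu=\frac{8e^s}{3v}.
\label{ex2}
\end{equation}
The functions (\ref{ex1}) satisfy the two identities
\begin{equation}
\frac{v_s}v=\frac34x-\frac12,\qquad
\frac{1-x/2}v+\frac34x^2v=\frac{t(3+t)^2-(4+t)(1+t)^2}3=-\frac43 .
\label{two}
\end{equation}
From (\ref{ex2}) we have $K=\kappa=0$, $A=1/v$ and $m=8A/3$. The first identity and (\ref{ids}) give $\sigma=\frac34x^2$ and $n=\frac12-\frac34x$. The second then says that $w=-4/3$. With these values each of the six equations (\ref{sys}) holds by inspection. The dust has non-zero shear, and its expansion is $3k+\sigma=\frac34x(x-2)>0$.

The Lagrangian follows from (\ref{leg}) and (\ref{U}), which gives
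\begin{equation}
9\,\cU=\frac{16}t+93+208t+239t^2+156t^3+59t^4+12t^5+t^6 .
\label{Uex}
\end{equation}
To determine the sign of $f''$, write $\dd t/\dd s=t\,\mathcal G(t)$, where
\[
\mathcal G=1+4t+\tfrac{13}2t^2+7\left(t^3+t^4+\cdots\right).
\]
In $\frac32R=9(\cU+\cU_s)$, the first three terms of (\ref{Uex}) contribute
\[
-64-104t-112\left(t^2+t^3+\cdots\right),\qquad 93,\qquad 208t(1+\mathcal G).
\]
Their sum has positive Taylor coefficients, and the other terms contribute non-negative ones. So $R$ increases with $t$ from $58/3$ to infinity, while $F$ increases from $0$ to $1$. Both have positive derivative, and therefore $f''>0$.

At $t=1$, $1/R$ has a simple zero and $1-F$ has a double zero. Hence
\begin{equation}
f(R)=R-2\Lambda+\frac{c_\infty}R+O(R^{-2}),\qquad \Lambda=3\,\cU|_{t=1}=\frac{784}3,\qquad c_\infty>0 .
\label{asym}
\end{equation}
This is the high-curvature form of the Hu-Sawicki model with exponent one \cite{HS}.

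The area distance is explicit as well. The functions $\tau_\pm=\tau\pm\int\dd s/(y\mp x)$ are null coordinates, and the base metric is $-(1-v^2)\dd\tau_+\dd\tau_-$. By (\ref{two}), a suitable choice of integration constants gives $(1-v^2)/Y^2=e^{(7\tau_+-\tau_-)/3}$. Therefore
\begin{equation}
g=Y^2\left(-\dd U_+\dd U_-+\dd\ell^2\right),\qquad U_+=\tfrac37e^{7\tau_+/3},\qquad U_-=-3e^{-\tau_-/3},
\end{equation}
which confirms conformal flatness directly. For an observer moving with the dust, (\ref{dist}) becomes
\begin{equation}
r_0=\tfrac12Y_{\mathsf S}Y_{\mathsf O}\left|(\dot U_+)_{\mathsf O}\,\Delta U_-+(\dot U_-)_{\mathsf O}\,\Delta U_+\right| .
\end{equation}
For nearby dust sources at an angle $\vartheta$ to $e_1$, the redshift is $z=(k+\sigma\cos^2\vartheta)\,r_0+O(r_0^2)$. The Hubble law is anisotropic although no image is distorted.

\medskip\noindent{\bf Result 4.} {\it There is an analytic $f$ on $R>58/3$, with $f'>0$, $f''>0$ and the GR limit (\ref{asym}), which admits a distortion-free dust solution that is nowhere FLRW. The solution is (\ref{metric}) with (\ref{ex1})--(\ref{ex2}).}

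\section{Conclusions}\label{S7}

The scalar null GDE of $f(R)$ gravity was previously derived by assuming an FLRW background. We have examined how far that assumption is necessary. For a perfect fluid, distortion-free light propagation forces zero vorticity, and a varying $f'$ forces spherical, plane or hyperbolic symmetry. For dust it forces FLRW in generic theories. If the dust particles also feel isotropic tidal forces, it forces FLRW in all theories with $f'>0$, including the Hu-Sawicki models. The expectation of \cite{source} about anisotropic geometries is thus correct for dust when light rays and matter geodesics are taken together. For light rays alone it can fail, even when $f'>0$, $f''>0$ and GR is recovered at high curvature.

These results have limits. The exceptional solution is stationary and lies between $f'=0$ and a curvature singularity, so it is a counterexample and not a cosmological model. We have proved that $\mathcal Q$ exists but have not computed it. Result 2 therefore does not decide whether light rays alone suffice in one prescribed theory, such as a given Hu-Sawicki model. It remains open whether all exceptional dust solutions are stationary.

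\end{document}
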